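\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\SGr}{\mathcal{SG}r}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

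\title[A short proof of the KLMW Conjecture]{A short proof that the shuffle
equations define the affine Grassmannian of $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreiman, Lakshmibai, Magyar, and Weyman conjectured that the affine Grassmannian
of $SL_n$ is a linear section of the Sato Grassmannian, defined by their shuffle
equations. Muthiah, Weekes, and Yacobi proved this as an equality of ind-schemes
over any commutative ring. We prove the same theorem with two lemmas of linear
algebra. One computes the determinant of a lattice as a characteristic polynomial.
The other shows that the first shuffle equation already forces a point of the Sato
Grassmannian to be stable under the loop variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gr_{SL_n}$ be the affine Grassmannian of $SL_n$, which parametrizes the
lattices in $\Bbbk((t))^n$ with trivial determinant. Forgetting the action of $t$
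turns such a lattice into a point of the charge-$0$ Sato Grassmannian $\SGr$, and
its Pl\"ucker coordinates then give a line in the Fermion Fock space $\cF$. In this
way one obtains closed embeddings of ind-schemes:
\begin{equation}
  \Gr_{SL_n} \hookrightarrow \SGr \hookrightarrow \PP(\cF)
\end{equation}
This note is about the equations of the first embedding.

Write $\fS_n$ for the space of linear forms on $\cF$ that are zero on $\Gr_{SL_n}$,
and $\PP(V(\Lambda_0))$ for their common zero locus. These objects fit into a square:
\begin{equation}
\label{eq:square}
\begin{tikzcd}
 \Gr_{SL_n} \arrow[d,hookrightarrow] \arrow[r,hookrightarrow]
   & \PP(V(\Lambda_0)) \arrow[d,hookrightarrow] \\
 \SGr \arrow[r,hookrightarrow] & \PP(\cF)
\end{tikzcd}
\end{equation}
Kreiman, Lakshmibai, Magyar, and Weyman \cite{KLMW} determined $\fS_n$ over a field
by means of certain \emph{shuffle operators} $\sh_1,\sh_2,\dots$ on $\cF$, and
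predicted that no further equations are needed. We use the formulation of their
prediction given in \cite{MWY1}.

\begin{Conjecture}[The KLMW Conjecture]
The inclusion $\Gr_{SL_n} \subseteq \PP(V(\Lambda_0)) \cap \SGr$ coming from
\eqref{eq:square} is an equality of ind-schemes.
\end{Conjecture}

Muthiah, Weekes, and Yacobi \cite{MWY1} proved this over every commutative ring. We
give a new proof in the same generality (Theorem \ref{thm:main}). It is contained in
\S\ref{sec:det}, \S\ref{sec:invariant} and \S\ref{sec:proof}, and its only
prerequisite is the determinant of an endomorphism of a projective module.

\subsection{Some remarks}

\subsubsection{The original proof}
The argument of \cite{MWY1} passes through $\Gr_{GL_n}$, and so does ours. To
separate $\Gr_{SL_n}$ from $\Gr_{GL_n}$, those authors restrict to the big cell,
identify the shuffles with Frobenius twists of symmetric functions, and conclude by
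equivariance \cite[\S 4]{MWY1}. To show that the shuffle equations imply those of
$\Gr_{GL_n}$, they rewrite the Pl\"ucker ideals of Grassmannians and incidence
varieties in terms of KP two-tensors \cite[\S\S 5--6]{MWY1}. Their proof also quotes
the description of $\fS_n$ from \cite{KLMW}, and the fact that $t$-stable points of
$\SGr$ are projective over the power series ring \cite[proof of Theorem 1.1.3]{Z}.

\subsubsection{Later simplifications}
The closest work to ours is \cite{MWY2}, by the same authors. In \cite[\S 2.2]{MWY2}
they show, over a field, that on the scheme of subspaces invariant under a nilpotent
operator the shuffle equations amount to a condition on the characteristic
polynomial. For the invariance itself they rely on \cite{MWY1}. A remark in
\cite[\S 3]{MWY2} matches this condition with the equation $\det = 1$ on the big
cell, using companion matrices. Conditions of this kind on lattices appear earlier in
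the work of Pappas and Rapoport \cite[\S 6]{PR}. Hahn, Nebe, Stanojkovski, and
Sturmfels \cite[\S 2]{HNSS} explain briefly, at the level of points over a field, why
the shuffle equations taken together are equivalent to invariance under a nilpotent
operator $T$. They do so by letting $1+zT$ act on the Pl\"ucker vector.

\subsection{Our approach}

A point $L$ of $\SGr$, with values in an arbitrary ring, lies between $t^NL_0$ and
$t^{-N}L_0$ for some $N$, where $L_0$ is the standard lattice. We work directly with
the two modules of finite rank
\begin{equation}
  U = L/t^NL_0, \qquad Q = t^{-N}L_0/L .
\end{equation}

\subsubsection{The determinant of a lattice}
Suppose that $L$ is $t$-stable. A product of two elementary block matrices compares
the presentation of $Q$ given by $L$ with the one given by the characteristic matrix
of $t$. This shows at once that $L$ is projective and that $\Wedge^n L$ is generated
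by $\det(1-t^{-1}T_Q)$, where $T_Q$ is the action of $t$ on $Q$
(Lemma \ref{lem:det}). It is a global form of the companion matrix remark in
\cite{MWY2}. It replaces the big cell, the group action, the symmetric functions and
the appeal to \cite{Z}.

\subsubsection{The first shuffle operator}
The operator $\sh_1$ is the derivation induced by $t$. Therefore a Pl\"ucker vector
$\tau$ of $U$ satisfies $u \wedge \sh_1\tau = -tu \wedge \tau$ for $u \in U$, and
$\sh_1\tau = 0$ forces $tU \subseteq U$ (Lemma \ref{lem:shuffle}). This identity holds
in every characteristic, and it replaces the KP two-tensors. Once $U$ is invariant,
the shuffles act on $\tau$ by the coefficients of $\det(1+zT_U)$, as in \cite{MWY2}.
The relation $\det(1+zT_U)\det(1+zT_Q)=1$ then finishes the proof. Both inclusions
come out together, so the description of $\fS_n$ in \cite{KLMW} is not needed either.

\subsubsection{Origin of the tools}
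The tools themselves are classical. The block matrices are those in the proof of
Schanuel's lemma, and the resulting formula expresses the independence of a Fitting
ideal from the presentation. The first shuffle is an additive compound matrix, whose
decomposable eigenvectors over a field are well known to correspond to invariant
subspaces. The same principle underlies the reduction of the KP hierarchy to the
$n$-KdV hierarchy \cite{SW}. Our contribution is to show that these tools suffice for
the scheme-theoretic statement.

\subsection{Further directions}
The proof also describes $\Gr_{GL_n}$ as the locus of eigenvectors of $\sh_1$, and
shows that none of the shuffle operators is redundant (\S\ref{sec:eigen}). It does not
address the stronger conjecture of \cite[\S 7.1]{MWY1} that the shuffle equations
generate a radical homogeneous ideal. The analogue of that conjecture for a general
nilpotent operator is false \cite[\S 3]{HNSS}.

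\section{Preliminaries}

\subsection{Functors of points}
Fix a commutative ring $\Bbbk$ and an integer $n \geq 2$. Throughout, $R$ is an
arbitrary commutative $\Bbbk$-algebra, and (ind-)schemes are given by their
$R$-points. For a free $\Bbbk$-module $V$ of finite rank, the $R$-points of
$\mathrm{Gr}(k,V)$ are the direct summands of rank $k$ in $V \otimes R$, and
$\PP(V) = \mathrm{Gr}(1,V)$. Zero loci and intersections are scheme-theoretic.

\subsection{Determinants}
Let $M$ be a finitely generated projective module of rank $k$ over a commutative
ring. Then $\Wedge^k M$ is invertible, and an endomorphism of $M$ acts on it by a
scalar, its determinant. Determinants commute with base change, and are multiplicative
under composition and along block triangular decompositions. If $M'$ is projective of
rank $k'$, then $\Wedge^{k+k'}(M \oplus M') = \Wedge^k M \otimes \Wedge^{k'} M'$.
These facts can be checked locally, where the modules are free.

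\subsection{Operators on exterior powers}
Let $T$ be an endomorphism of a free module $V$ of finite rank, and let $z$ be a
variable. Following \cite[\S 6.1]{MWY1}, we define operators $\sh_d^T$ on
$\Wedge^k V$ by:
\begin{equation}
\label{eq:shT}
  \Wedge^k(1+zT) = 1 + \sum_{d \geq 1} z^d\, \sh_d^T
\end{equation}
Thus $\sh_d^T(v_1 \wedge \cdots \wedge v_k)$ is the sum over all ways of applying $T$
to exactly $d$ of the factors.

\section{The statement of the KLMW Conjecture}

We recall the definitions of \cite[\S 3]{MWY1}. That paper identifies $R((t))^n$ with
Laurent series in one variable, so our $t$ is its $t^n$.

\subsection{The spaces involved}

\subsubsection{The Sato Grassmannian}
Let $e_0,\dots,e_{n-1}$ be the standard basis of $R((t))^n$. Define $e_i$ for all
$i \in \ZZ$ by the rule $te_i = e_{i+n}$, and put $L_0 = R[[t]]^n$. For $N \geq 1$ let
$V_N$ be the free $\Bbbk$-module with basis $\{e_i : -nN \leq i < nN\}$, so that
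$V_N \otimes R = t^{-N}L_0/t^NL_0$.

\begin{Definition}
An $R$-point of the {\bf Sato Grassmannian} $\SGr$ is an $R$-submodule
$L \subseteq R((t))^n$ such that, for some $N$, we have
$t^NL_0 \subseteq L \subseteq t^{-N}L_0$ and $L/t^NL_0$ is a direct summand of rank
$nN$ in $V_N \otimes R$. In other words, $\SGr = \bigcup_N \mathrm{Gr}(nN,V_N)$.
\end{Definition}

\subsubsection{The Fock space}
The {\bf Fock space} $\cF$ is the free $\Bbbk$-module on the wedges
$e_{i_1} \wedge e_{i_2} \wedge \cdots$ with $i_1 < i_2 < \cdots$ and $i_s = s-1$ for
large $s$. For $k = nN$ we regard $\Wedge^k V_N$ as a submodule of $\cF$ via
\begin{equation}
  \tau \mapsto \tau \wedge e_k \wedge e_{k+1} \wedge \cdots .
\end{equation}
These submodules exhaust $\cF$, and $\PP(\cF) = \bigcup_N \PP(\Wedge^{nN} V_N)$. The
Pl\"ucker embedding sends $L \in \SGr(R)$ to the line
$\ell(L) = \Wedge^k (L/t^NL_0) \subseteq \cF \otimes R$, which does not depend on $N$.

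\subsubsection{The affine Grassmannians}
\begin{Definition}
A point $L \in \SGr(R)$ lies in $\Gr_{GL_n}(R)$ if it is a finitely generated
projective $R[[t]]$-submodule of $R((t))^n$. In that case $\Wedge^n_{R[[t]]} L$ has no
$t$-torsion, so it embeds in $\Wedge^n_{R((t))} R((t))^n = R((t))$. The point lies in
$\Gr_{SL_n}(R)$ if moreover $\Wedge^n_{R[[t]]} L = R[[t]]$.
\end{Definition}

\subsection{The shuffle operators of Kreiman, Lakshmibai, Magyar, and Weyman}
\label{sec:shuffles}
For $d \geq 1$, the operator $\sh_d$ on $\cF$ sends
$e_{i_1} \wedge e_{i_2} \wedge \cdots$ to the sum over all ways of multiplying exactly
$d$ of the factors by $t$. This is the operator written as $\mathrm{sh}_d^{(n)}$, in
Clifford notation, in \cite[\S 3.2]{MWY1}.

Suppose that the wedge lies in $\Wedge^k V_N$, with $k = nN$. If the last factor to be
multiplied is in a position $s > k$, then it becomes equal to the factor in position
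$s+n$, and the term vanishes. So only the first $k$ factors are multiplied. If one of
them becomes an $e_j$ with $j \geq k$, then the term vanishes again. Hence the sum is
finite, and
\begin{equation}
\label{eq:restrict}
  \sh_d \big|_{\Wedge^k V_N} = \sh_d^T,
  \qquad \text{where $T$ is multiplication by $t$ on $V_N$.}
\end{equation}
Let $\VV(\sh_\bullet) \subseteq \PP(\cF)$ be the locus of lines killed by every $\sh_d$.

\subsection{The main theorem}
Let $\fS_n$ be the set of $\Bbbk$-linear forms on $\cF$ that kill $\ell(L)$ for all $R$
and all $L \in \Gr_{SL_n}(R)$. Let $\PP(V(\Lambda_0)) \subseteq \PP(\cF)$ be their zero
locus.

\begin{Theorem}[Muthiah--Weekes--Yacobi]
\label{thm:main}
Over any commutative ring $\Bbbk$, the following sub-ind-schemes of $\PP(\cF)$ coincide:
\begin{equation*}
  \Gr_{SL_n} \;=\; \VV(\sh_\bullet) \cap \SGr \;=\; \PP(V(\Lambda_0)) \cap \SGr
\end{equation*}
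\end{Theorem}

We prove this in \S\ref{sec:proof}, after the two lemmas.

\section{Characteristic polynomials and determinants of lattices}
\label{sec:det}

\begin{Lemma}
\label{lem:det}
Let $E$ be a free $R[[t]]$-module of rank $n$, and let $L$ be a submodule containing
$t^mE$ for some $m \geq 1$. Assume that $Q = E/L$ is projective of rank $k$ over $R$,
and let $\chi$ be the characteristic polynomial of the action of $t$ on $Q$. Then $L$
is finitely generated and projective of rank $n$ over $R[[t]]$, and the image of
$\Wedge^n L$ in $\Wedge^n E$ is $\chi(t) \Wedge^n E$.
\end{Lemma}

\begin{proof}
Put $P = R[[t]] \otimes_R Q$, a finitely generated projective $R[[t]]$-module of rank
$k$. Let $\theta$ be the endomorphism $a \otimes q \mapsto a \otimes tq$ of $P$, and let
$\rho : P \to Q$ be the surjection $a \otimes q \mapsto aq$. The sequence
\begin{equation*}
  0 \longrightarrow P \xrightarrow{\;t-\theta\;} P \xrightarrow{\;\rho\;} Q
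  \longrightarrow 0
\end{equation*}
is exact. Indeed, $\rho \circ (t-\theta) = 0$. The operator $t-\theta$ divides
$t^m - \theta^m = t^m$, so it is injective and its image contains $t^mP$. Modulo this
image $t^i \otimes q \equiv 1 \otimes t^iq$, and so every $p \in P$ is congruent to
$1 \otimes \rho(p)$.

Let $\pi : E \to Q$ be the quotient map. Since $P$ and $E$ are projective, there are
$R[[t]]$-linear maps $\alpha : P \to E$ and $\beta : E \to P$ with $\pi\alpha = \rho$
and $\rho\beta = \pi$. Consider the automorphism
\begin{equation*}
  h = \begin{pmatrix} 1 & \alpha \\ 0 & 1 \end{pmatrix}
      \begin{pmatrix} 1 & 0 \\ -\beta & 1 \end{pmatrix}
\end{equation*}
of $E \oplus P$. It has determinant $1$, and $(\pi,0) \circ h = (0,\rho)$ as maps
$E \oplus P \to Q$. Hence $h$ carries $\ker(0,\rho) = E \oplus (t-\theta)P$ onto
$\ker(\pi,0) = L \oplus P$. It follows that $h \circ \diag(1,t-\theta)$ is an injective
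endomorphism of $E \oplus P$, with image $L \oplus P$ and determinant $\chi(t)$.

In particular $L \oplus P \cong E \oplus P$, so $L$ is finitely generated and projective
of rank $n$. Taking $\Wedge^{n+k}$, we see that $\Wedge^n L \otimes \Wedge^k P$ has image
$\chi(t)\,(\Wedge^n E \otimes \Wedge^k P)$ in $\Wedge^n E \otimes \Wedge^k P$. Now cancel
the invertible module $\Wedge^k P$.
\end{proof}

\section{Shuffle equations and invariant subspaces}

\subsection{The finite-dimensional statement}
\label{sec:invariant}

\begin{Lemma}
\label{lem:shuffle}
Let $T$ be an endomorphism of a free $R$-module $V$ of finite rank. Let
$U \subseteq V$ be a direct summand of rank $k$, and put $\ell = \Wedge^k U$.
\begin{enumerate}
\item[(a)] If $\sh_1^T \ell \subseteq \ell$, then $TU \subseteq U$.
\item[(b)] If $TU \subseteq U$, then $\sh_d^T$ acts on $\ell$ by the coefficient of
$z^d$ in $\det(1+zT|_U)$.
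\end{enumerate}
\end{Lemma}

\begin{proof}
Both claims are local on $\Spec R$, so we may assume that $U$ has a basis
$u_1,\dots,u_k$ that extends to a basis of $V$. Put
$\tau = u_1 \wedge \cdots \wedge u_k$. A vector $v \in V$ lies in $U$ exactly when
$v \wedge \tau = 0$. For each $i \leq k$, all terms of $\sh_1^T\tau$ but one contain the
factor $u_i$, and so
\begin{equation*}
  u_i \wedge \sh_1^T\tau
  = u_i \wedge (u_1 \wedge \cdots \wedge Tu_i \wedge \cdots \wedge u_k)
  = -\,Tu_i \wedge \tau .
\end{equation*}
If $\sh_1^T\tau \in R\tau$, then the left side is zero, whence $Tu_i \in U$. This proves
(a). For (b), apply both sides of \eqref{eq:shT} to $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $L \in \SGr(R)$. Choose $N$ as in the definition of $\SGr$, and put
\begin{equation*}
  k = nN, \qquad V = t^{-N}L_0/t^NL_0, \qquad U = L/t^NL_0, \qquad Q = V/U .
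\end{equation*}
Both $U$ and $Q$ are projective of rank $k$ over $R$. Let $T$ be multiplication by $t$
on $V$. We must compare two conditions: that $L \in \Gr_{SL_n}(R)$, and that every
$\sh_d$ kills $\ell(L)$. Each implies $TU \subseteq U$, the first by definition and the
second by \eqref{eq:restrict} and Lemma \ref{lem:shuffle}(a). So we may assume that
$TU \subseteq U$.

Write $T_U$ and $T_Q$ for the induced operators. Since $T$ is strictly triangular in the
basis $\{e_i\}$, we have:
\begin{equation}
\label{eq:product}
  \det(1+zT_U)\,\det(1+zT_Q) = \det(1+zT) = 1
\end{equation}
The module $L$ is $t$-stable and $t^{2N}R[[t]]\,L \subseteq t^NL_0 \subseteq L$, so $L$ is
an $R[[t]]$-submodule. Apply Lemma \ref{lem:det} with $E = t^{-N}L_0$, for which
$\Wedge^n E = t^{-k}R[[t]]$. We find that $L \in \Gr_{GL_n}(R)$ and that
\begin{equation}
\label{eq:detL}
  \Wedge^n L = t^{-k}\det(t-T_Q)\,R[[t]] = \det(1-t^{-1}T_Q)\,R[[t]] .
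\end{equation}
The last generator is a polynomial in $t^{-1}$ with constant term $1$, so it lies in
$R[[t]]$ only if it equals $1$. Therefore
\begin{align*}
  L \in \Gr_{SL_n}(R)
  &\iff \det(1+zT_Q) = 1 && \text{by \eqref{eq:detL}} \\
  &\iff \det(1+zT_U) = 1 && \text{by \eqref{eq:product}} \\
  &\iff \sh_d\, \ell(L) = 0 \text{ for all } d \geq 1
      && \text{by \eqref{eq:restrict} and Lemma \ref{lem:shuffle}(b).}
\end{align*}
As $R$ is arbitrary, this proves $\Gr_{SL_n} = \VV(\sh_\bullet) \cap \SGr$.

In particular, $\lambda \circ \sh_d \in \fS_n$ for every $d$ and every linear form
$\lambda$ on $\cF$. These forms define $\VV(\sh_\bullet)$ because $\cF$ is free, so
\begin{equation*}
  \Gr_{SL_n} \subseteq \PP(V(\Lambda_0)) \subseteq \VV(\sh_\bullet) .
\end{equation*}
Intersecting with $\SGr$ gives the remaining equality. \qed

\begin{Remark}
The last step uses only that $\PP(V(\Lambda_0))$ contains $\Gr_{SL_n}$ and that $\fS_n$
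vanishes on it. So nothing changes if the corner $\PP(V(\Lambda_0))$ of
\eqref{eq:square} is read as the projectivization of the submodule of $\cF$ annihilated
by $\fS_n$. The equality $\PP(V(\Lambda_0)) = \VV(\sh_\bullet)$ is a separate theorem of
\cite{KLMW}, which we neither use nor reprove.
\end{Remark}

\subsection{Eigenvalues of the shuffle operators}
\label{sec:eigen}

\begin{Corollary}
\label{cor:eigen}
A point $L \in \SGr(R)$ lies in $\Gr_{GL_n}(R)$ if and only if
$\sh_1\ell(L) \subseteq \ell(L)$. In that case each $\sh_d$ acts on $\ell(L)$ by a scalar
$c_d \in R$, the polynomial $c = 1 + \sum_{d \geq 1} (-1)^d c_d\, t^{-d}$ is a unit of
$R[t^{-1}]$, and $\Wedge^n L = c^{-1}R[[t]]$.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:shuffle}, the condition on $\sh_1$ is equivalent to $TU \subseteq U$.
By Lemma \ref{lem:det}, this is equivalent to $L \in \Gr_{GL_n}(R)$. In that case
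$c = \det(1-t^{-1}T_U)$, and the rest follows from \eqref{eq:product} and
\eqref{eq:detL}.
\end{proof}

\begin{Example}
Fix $d \geq 1$, assume $\Bbbk \neq 0$, and take $R = \Bbbk[\eps]/(\eps^2)$ and
$L = \diag(1+\eps t^{-d},1,\dots,1)L_0$. This lattice is complementary to
$t^{-1}R[t^{-1}]^n$, so it is a point of $\SGr$. By Corollary \ref{cor:eigen}, the
element $c\,(1+\eps t^{-d})$ lies in $R[[t]]$, which forces $c = 1-\eps t^{-d}$. Thus
$\ell(L)$ is killed by every shuffle operator except $\sh_d$, and $L$ is not a point of
$\Gr_{SL_n}$. So no $\sh_d$ can be omitted from Theorem \ref{thm:main}.
\end{Example}

\end{document}
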